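\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\nx}{next}
\newcommand{\slot}[1]{\langle #1\rangle}

\begin{document}
\title{Complexity of Finding Shortest Reset Words for Binary Huffman Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reset word for a Huffman code brings the decoder to one state, no matter
where the decoder started. Ryzhikov and Szyku{\l}a (2018) conjectured that a
shortest reset word can be found in polynomial time if the code is given by its
tree. We prove that the corresponding decision problem is NP-complete, even for
binary codes. Under the Exponential Time Hypothesis, we also show that the known
logarithmic approximation ratio is optimal up to a power of $\log\log N$, where
$N$ is the size of the tree. For decoders that need not be trees, we raise the
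NP-hard approximation ratio from logarithmic to polynomial.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

All automata in this paper are deterministic and complete, and their alphabet is
$\{a,b\}$. We write $A=(Q,\delta)$ and extend the transition function $\delta$
to words and to sets of states. A word $w$ with $|\delta(Q,w)|=1$ is a
\emph{reset word}, and an automaton that has one is \emph{synchronizing}. Letters
of a word $W$ are numbered from $0$. By $W[t,t')$ we mean the factor formed by
the letters $t,\dots,t'-1$.

A \emph{Huffman code}, or finite maximal prefix code, is a finite set $C$ of
nonempty words such that each infinite word has exactly one prefix in $C$. Its
\emph{literal decoder} has the proper prefixes of codewords as states, and
\[
\delta(p,c)=\begin{cases}\varepsilon & \text{if } pc\in C,\\
pc & \text{otherwise.}\end{cases}
\]
So the literal decoder is the tree of the code with all leaves identified with
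the \emph{root} $\varepsilon$. Its size is polynomially related to the total
length of the codewords. More generally, a \emph{decoder} of $C$ is a strongly
connected automaton with a root whose first-return paths are labeled exactly by
the codewords. It may be exponentially smaller than the literal one. Throughout,
$N$ is the number of states.

Reset words let a decoder recover from transmission errors \cite{BPR}. Bounds on
their length for Huffman codes can be found in \cite{BP,BS,CHA}, and the general
setting, including the \v{C}ern\'y Conjecture, is surveyed in \cite{SZY}. We are
interested in computing them. The following is known:
\begin{itemize}
\item \emph{Arbitrary automata.} It can be tested in polynomial time whether a
reset word exists, and if so, there is one of length at most $N^{3}$. The
existence of a reset word of a given length is NP-complete \cite{EPP}, also for
binary Eulerian automata \cite{VOR}. Approximating the minimum length within
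$N^{1-\epsilon}$ is NP-hard for each $\epsilon>0$ \cite{GS}.
\item \emph{Decoders of Huffman codes.} Ryzhikov and Szyku{\l}a \cite{RS} proved
that approximation within a factor of order $\log N$ is NP-hard. Their proof does
not apply to literal decoders.
\item \emph{Literal decoders of Huffman codes.} The same paper gives a polynomial
$O(\log N)$-approximation and conjectures that the following problem is solvable
in polynomial time:\medskip

\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{Huffman-Syn}}\\
Input: & synchronizing literal decoder $A$ of a Huffman code, $d\in\mathbb{N}$\\
Output: & is there a reset word of $A$ with at most $d$ letters?
\end{tabular}
\end{itemize}
To our knowledge, no hardness result was known for literal decoders. We show that
the conjecture is false unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{thm:np}
\textsc{Huffman-Syn} is NP-complete.
\end{thm}

The same construction gives two results on approximation. The Exponential Time
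Hypothesis (ETH) is used in the form given by \cite{IPZ}: satisfiability of 3-CNF
formulas with $m$ clauses cannot be decided in time $2^{o(m)}$.

\begin{thm}\label{thm:eth}
Assuming ETH, there is a constant $c$ such that no polynomial-time algorithm
approximates the length of shortest reset words of literal decoders of Huffman
codes within $\log N/(\log\log N)^{c}$.
\end{thm}

\begin{thm}\label{thm:dag}
There is a constant $\eta>0$ such that it is NP-hard to approximate the length of
shortest reset words of decoders of Huffman codes within $N^{\eta}$.
\end{thm}

\section{Main Result}

\subsection{Proof Outline}

Two features of literal decoders obstruct the usual reductions. First, a tree of
polynomial size cannot branch on a whole assignment, and a path forgets
everything when it returns to the root. Second, some word of length $O(\log N)$
leaves only $O(\log N)$ states active \cite{BS}. Such a word would erase almost
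any formula stored in the active states.

We use two ideas from Vorel's reduction for Eulerian automata \cite{VOR}. That
reduction records its data in the activity of states along passive paths, called
pipes. It also restricts the form of a reset word by means of states that can only
just be merged within the allowed length. In our construction:
\begin{itemize}
\item The intended reset words follow a \emph{template}, in which only a few
letters are free. Each sufficiently long factor reveals its position in the
template.
\item Such factors serve as pipes leading from the root back to the root. Data are
recorded in the \emph{times} at which active states visit the root. A pipe
recognizes its starting time, reads a variable, and ends at a time that encodes
the updated data.
\item Almost all codewords have length divisible by a number $k$, so $k$ active
states survive unless certain very long codewords are read. Two of these can be
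read simultaneously only after a run through nearly the whole template. This
leaves no time for erasing the formula.
\end{itemize}
The use of one active state per clause goes back to Eppstein \cite{EPP}.

We describe the construction in a form that serves all three theorems. Let
$[\mu]=\{0,\dots,\mu-1\}$. A \emph{program} $\pi$ of width $\mu$ on $n\ge1$
variables is a sequence of maps $\pi_1,\dots,\pi_n\colon[\mu]\times\{a,b\}\to[\mu]$.
An \emph{assignment} is a word $\xi\in\{a,b\}^{n}$, where $a$ stands for true and
$b$ for false. By $\pi(\sigma,\xi)$ we denote the value obtained from
$\sigma\in[\mu]$ by applying $\pi_1,\dots,\pi_n$ in turn to the successive letters
of $\xi$. The program \emph{accepts} $\xi$ if $\pi(\sigma,\xi)=0$ for each
$\sigma$. It \emph{weakly accepts} $\xi$ if this holds for some $\sigma$.

Fix $k\ge3$ and programs $\pi^{1},\dots,\pi^{k-1}$ of width $\mu$ on $n$
variables.

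\subsection{Description of the Code $C$}

We set
\[
D=60000\,k(n+\mu),\qquad \lambda=D/2,\qquad \Delta=(k+1)D,\qquad f=kD+3,
\]
\[
L=(2n+5)\Delta,\qquad h=(n+3)\Delta,\qquad d=L-f.
\]
The numbers $D$, $\Delta$ and $L$ are divisible by $6k$.

The template has positions $0,\dots,L-1$. The positions $f$, $f+1$, and
$j\Delta+f$ for $1\le j\le n$ are \emph{free}, and the others are \emph{fixed}.
The positions of the form $6u^{2}$ with an integer $u\ge0$ are \emph{marks}. An
\emph{instance} is a word $Z$ of length $L$ that has $b$ at each mark and $a$ at
each other fixed position. Its letters at $\Delta+f,\dots,n\Delta+f$ form an
assignment $\xi(Z)$. All instances have the same prefix $U$ of length $f$.

\begin{lem}\label{lem:position}\leavevmode
\begin{enumerate}
\item The factor $bb$ can occur in an instance only at the position $f$.
\item If a word of length $\lambda$ occurs in an instance at a position $t$ and in
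an instance at a position $t'$, then $t=t'$.
\end{enumerate}
\end{lem}
\begin{proof}
Modulo $6$, marks are congruent to $0$, the position $f+1$ to $4$, and the other
free positions to $3$. This gives the first claim.

For the second one, note that $L<10nkD\le D^{2}/6000$. If $6u^{2}<L$, the distance
from $6u^{2}$ to $6(u+1)^{2}$ is
\[
12u+6<\sqrt{24L}+6<D/15.
\]
Hence any $2D/15$ consecutive positions include two marks. The free positions
covered by either occurrence form a single group of at most two adjacent
positions. So the word has a factor of length at least $(\lambda-4)/3\ge2D/15$
that covers only fixed positions in both occurrences. This factor contains two
consecutive marks. Their distance determines $u$, and therefore the position.
\end{proof}

For $0\le j\le n+1$, $1\le i\le k-1$ and $\sigma\in[\mu]$, the position
\[
\slot{j,i,\sigma}=j\Delta+iD+i+k\sigma
\]
is called a \emph{slot}. A visit to the root at this position is to mean that
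$\pi^{i}$ holds the value $\sigma$ before reading the $j$-th variable. We have
$\slot{j,i,\sigma}\equiv i\pmod k$ and $j\Delta<\slot{j,i,\sigma}<j\Delta+f$.
Since $D-k\mu\ge\lambda+k$,
\begin{equation}\label{eq:far}
\text{slots with different pairs $(j,i)$ are at distance at least }\lambda+k.
\end{equation}
We also write $\slot{1,0,0}=\Delta$, although this position is not a slot.

For an instance $Z$ and $0\le t\le L-\Delta$, we define $\nx_Z(t)$ by four rules:
\begin{itemize}
\item[(R1)] If $t\le f+k+1$ and $t$ is not a slot, then
$\nx_Z(t)=\slot{1,\,t\bmod k,\,0}$.
\item[(R2)] If $t=\slot{j,i,\sigma}$ with $1\le j\le n$, then
$\nx_Z(t)=\slot{j+1,i,\pi^{i}_{j}(\sigma,c)}$, where $c$ is the letter of $Z$ at
the position $j\Delta+f$.
\item[(R3)] If $t=\slot{n+1,i,0}$ is a slot, then $\nx_Z(t)=L$.
\item[(R4)] In all other cases $\nx_Z(t)=t+\Delta$.
\end{itemize}
The words $Z[t,\nx_Z(t))$ are called \emph{pipes}. The rule (R3) gives $k-1$
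\emph{long pipes}, one of each \emph{type} $i$. They cover no free position and
have length at least $h$. Every other pipe has a length between $\lambda$ and
$2\Delta$ that is divisible by $k$, and covers at most three free positions.

The next lemma follows by inspecting the four rules.

\begin{lem}\label{lem:pred}
Suppose that $\nx_Z(t)$ is a slot $\slot{j,i,\sigma}$.
\begin{enumerate}
\item If $j\ge2$, then $t=\slot{j-1,i,\sigma'}$ for some $\sigma'$.
\item If $j=1$, then $t\le f+k+1$ and $t\equiv i\pmod k$.
\end{enumerate}
\end{lem}

We are ready to define the code. The set $C$ consists of all pipes and of all
words $pcv$ such that
\begin{itemize}
\item $p$ is a proper prefix of a pipe and $c$ is a letter,
\item $pc$ is not a prefix of any pipe, and
\item $|v|<k$ and $k$ divides $|pcv|$.
\end{itemize}

\begin{lem}\label{lem:code}
The set $C$ is a Huffman code with the following properties.
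\begin{enumerate}
\item Each codeword is shorter than $d$. Its length is divisible by $k$ unless it
is a long pipe.
\item Deleting the last $k$ letters of a codeword leaves a prefix of a pipe.
\item The pipes have $O(L\Delta)$ prefixes, and the literal decoder has
$O(2^{k}L\Delta)$ states.
\end{enumerate}
\end{lem}
\begin{proof}
Let a pipe $y$ be a prefix of a pipe $y'$. By Lemma \ref{lem:position}(2) they
start at the same position $t$. The value $\nx_Z(t)$ depends on $Z$ only in (R2),
and there it depends on a letter covered by $y$. Thus $y=y'$.

Consequently, an infinite word either has exactly one pipe as a prefix, or it has
a unique shortest prefix $pc$ that is not a prefix of a pipe and no pipe is its
prefix. In both cases exactly one of its prefixes lies in $C$.

The first two properties hold by definition, since codewords have length at most
$(n+4)\Delta+k<d$. For the third one, each position starts at most eight pipes
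that are not long, and the long pipes have total length below $kL$. Each proper
prefix of a pipe contributes $O(2^{k})$ states.
\end{proof}

Let $A$ be the literal decoder of $C$. It can be constructed in time polynomial in
$2^{k}L$.

For a word $W$ and an index $e$, the \emph{parse of $W$ from $e$} is the unique
factorization of $W[e,|W|)$ into codewords followed by a proper prefix of a
codeword. Its \emph{cuts} are $e$ and the indices at which the codewords end. The
state $\delta(\varepsilon,W[e,|W|))$ is the part of $W$ after the last cut. Since
pipes are codewords, in a parse of an instance $Z$ each cut $t\le L-\Delta$ is
followed by the cut $\nx_Z(t)$.

\subsection{From an Assignment to a Word}

\begin{lem}\label{lem:yes}
If some assignment $\xi$ is accepted by all the programs, then $A$ has a reset
word of length $d$.
\end{lem}
\begin{proof}
Let $Z$ be the instance with $\xi(Z)=\xi$ and $Z[f,f+2)=bb$, and let $w=Z[f,L)$.
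Take any state $p$. We show that $\delta(p,w)=\varepsilon$. By Lemma
\ref{lem:code}(1), the word $pw$ has a prefix in $C$. Let this codeword use
$\ell\ge1$ letters of $w$.
\begin{itemize}
\item If $\ell\le k+1$, the rest of $pw$ is $Z[t,L)$ with $t=f+\ell$.
\item If $\ell\ge k+2$, then $pbb$ is a prefix of a pipe by Lemma
\ref{lem:code}(2). By Lemma \ref{lem:position}(1), this pipe starts at
$t=f-|p|$. Hence $p=Z[t,f)$ and $pw=Z[t,L)$.
\end{itemize}
In both cases it remains to show that $L$ is a cut of the parse of $Z$ from some
$t\le f+k+1$.

By (R1) or (R4), the cut after $t$ is $\Delta$ or a slot $\slot{1,i,\sigma}$. From
$\Delta$, the rule (R4) leads through the multiples of $\Delta$ to $L$. From
$\slot{1,i,\sigma}$, the rule (R2) leads to
$\slot{n+1,i,\pi^{i}(\sigma,\xi)}=\slot{n+1,i,0}$, and then (R3) leads to $L$.
\end{proof}

\subsection{From a Word to an Assignment}

Now let $w$ be any reset word of $A$ and put $W=Uw$. For $e<f$ we have
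$\nx_Z(e)\ge\Delta$, so $U[e,f)$ is a state. All these states are merged by $w$.
Therefore
\begin{equation}\label{eq:last}
\text{the parses of $W$ from all the indices $e<f$ have the same last cut.}
\end{equation}
Since the positions $f$ and $f+1$ are free, we also know that
\begin{equation}\label{eq:nocut}
\text{the parse from $e<f$ has no cut $t$ with } e<t\le f+2.
\end{equation}

The parses from $0,\dots,k-1$ are called \emph{basic}. Exactly $k-1$ of them start
at an index that is not congruent to the common last cut modulo $k$. By Lemma
\ref{lem:code}(1), each of these contains a long pipe among its codewords. We
\emph{select} the first long pipe in each of them, viewed as an occurrence in $W$.

\begin{lem}\label{lem:selected}\leavevmode
\begin{enumerate}
\item Two selected pipes that overlap in at least $\lambda$ letters end at the
same index.
\item Two selected pipes that end at the same index have different types.
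\end{enumerate}
\end{lem}
\begin{proof}
Long pipes are suffixes of instances, so the first claim follows from Lemma
\ref{lem:position}(2). The pipe selected in the parse from $e$ starts at an index
congruent to $e$ modulo $k$. Hence the selected pipes start at distinct indices,
which gives the second claim.
\end{proof}

Fix an index at which a selected pipe ends, and write it as $L+s$. We say that an
instance $Z$ \emph{fits from} $t\ge0$ if $t+s\ge0$ and
\[
W[t+s,L+s)=Z[t,L).
\]
A parse of $W$ has a cut \emph{at the position} $t$ if $t+s$ is one of its cuts.
The following key lemma says that a part of the template known to be present in
$W$ determines how a parse has arrived at a cut well inside that part.

\begin{lem}\label{lem:back}
Let $Z$ fit from $t_0$, and let a basic parse have a cut at a position $t$ with
$t_0+\lambda+k\le t\le L-\Delta$. Then this parse has a preceding cut, at a
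position $t'\ge0$. Moreover, there is an instance $Z'$ that agrees with $Z$ from
$t_0$ on, fits from $\min(t_0,t')$, and satisfies $\nx_{Z'}(t')=t$.
\end{lem}
\begin{proof}
As $t+s\ge\lambda+k$, the cut is not the first one. Let $x=W[t'+s,t+s)$ be the
codeword that ends there. If $t'\ge t_0$, put $Z'=Z$.

Suppose that $t'<t_0$. By Lemma \ref{lem:code}(2), the word $W[t'+s,t+s-k)$ occurs
in an instance $Z''$ at some position $t''$. It contains the factor
$Z[t_0,t_0+\lambda)$, which thus occurs in $Z''$ at the position $t''+t_0-t'$.
Lemma \ref{lem:position}(2) gives $t''=t'$. Then $Z'=Z''[0,t_0)\,Z[t_0,L)$ is an
instance that fits from $t'$.

In both cases the pipe $Z'[t',\nx_{Z'}(t'))$ and the word $x$ are codewords that
occur in $W$ at the same index. So they are equal.
\end{proof}

Two parses can now be traced backward in turn, each extending the known part of
the template for the other.

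\begin{lem}\label{lem:trace}
Let $I$ be the set of types of the selected pipes that end at $L+s$, and suppose
that $|I|\ge2$. Then there are an instance $Z$ and values $\sigma_i$, $i\in I$,
such that:
\begin{enumerate}
\item the parse with the selected pipe of type $i$ has a cut at the position
$\slot{1,i,\sigma_i}$,
\item $Z$ fits from the least of these positions, and
\item $\pi^{i}(\sigma_i,\xi(Z))=0$ for each $i\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
We maintain an instance $Z$ and, for each $i\in I$, a slot
$t_i=\slot{j_i,i,\sigma_i}$ with $j_i\ge1$. We require that the corresponding
parse has a cut at the position $t_i$, that $Z$ fits from $t_0=\min_{i\in I}t_i$,
and that iterating $\nx_Z$ leads from $t_i$ to $\slot{n+1,i,0}$. Initially
$t_i=\slot{n+1,i,0}$ and $Z$ is arbitrary.

Let $t_i$ be the greatest of the slots, and suppose that $j_i\ge2$. Since
$|I|\ge2$, the property \eqref{eq:far} gives $t_i\ge t_0+\lambda+k$. We apply
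Lemma \ref{lem:back} and replace $t_i$ by $t'$ and $Z$ by $Z'$. By Lemma
\ref{lem:pred}(1), the new position is a slot $\slot{j_i-1,i,\sigma'}$. The
instance has not changed from $t_0$ on, so all the requirements are preserved.

The process stops with $j_i=1$ for each $i\in I$. The third claim then follows
from (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
The problem lies in NP by the cubic bound on the length of reset words. We reduce
from \textsc{3-SAT}. Let $\phi$ have variables $x_1,\dots,x_n$ and clauses
numbered $1,\dots,m$. Take $k=3$ and $\mu=m+1$. We put $\pi^{1}_{j}(\sigma,c)=0$
if $\sigma=0$ or the value $c$ of $x_j$ satisfies the clause $\sigma$. Otherwise
we put $\pi^{1}_{j}(\sigma,c)=\sigma$. All the maps of $\pi^{2}$ are constantly
$0$. The decoder $A$ has $O(n(n+m)^{2})$ states.

If $\phi$ is satisfiable, Lemma \ref{lem:yes} gives a reset word of length $d$. In
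particular, if $A$ is not synchronizing, then $\phi$ is unsatisfiable and the
reduction outputs a fixed negative instance. Otherwise it outputs $(A,d)$.

Suppose that $w$ is a reset word with $|w|\le d$, so $|W|\le L$. The two selected
pipes overlap in at least $2h-L=\Delta$ letters. By Lemma \ref{lem:selected} they
have the types $1$ and $2$ and end at a common index $L+s$. Note that $s\le0$.

By Lemma \ref{lem:trace}, some instance fits from $\slot{1,1,\sigma_1}$, and a
basic parse, starting at some $e<3$, has a cut at the position
$\slot{1,2,\sigma_2}$. By \eqref{eq:far} we may apply Lemma \ref{lem:back} once
more. The preceding cut is at a position $t'$ from which some instance fits. Lemma
\ref{lem:pred}(2) gives $t'\le f+4$ and $t'\equiv2\pmod3$. Since $3$ divides $f$,
we have
\[
t'+s\le t'\le f+2.
\]
Now \eqref{eq:nocut} implies $t'+s=e$. So the factor
$W[e,e+\lambda)=U[e,e+\lambda)$ occurs in instances at both $e$ and $t'$. Lemma
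\ref{lem:position}(2) gives $t'=e$, and hence $s=0$. We conclude that $|W|=L$ and
that $W$ is an instance.

We claim that $\xi(W)$ satisfies $\phi$. The parse of $W$ from $0$ runs through
the multiples of $\Delta$, so the last cut in \eqref{eq:last} is $L$. Suppose that
a clause $\sigma$ is not satisfied, and consider the parse from
$\slot{0,1,\sigma}<f$. By (R4) and (R2) it has the cuts $\slot{j,1,\sigma}$ for
all $j\le n+1$. As $\sigma\neq0$, it continues by (R4) to the cut
$L-\Delta+D+1+3\sigma$. The rest of $W$ is shorter than a long pipe, and its length
is not divisible by $3$. By Lemma \ref{lem:code}(1) it is not a product of
codewords. So $L$ is not a cut, which contradicts \eqref{eq:last}.
\end{proof}

The word of Lemma \ref{lem:yes} takes every state to the root. So Theorem
\ref{thm:np} also holds if reset words are required to end in the root, as is
customary for codes.

\subsection{From a Gap to Inapproximability}

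For comparison, we recall how the logarithmic upper bound of \cite{RS} follows
from the counting argument of \cite{BS}. Let $N\ge2$ and
$\ell=\lceil\log_2N\rceil$. At most $N-1$ words of length $\ell$ are suffixes of
states of a literal decoder. Any other word $u$ of this length takes each state
through the root, so it leaves active only proper suffixes of $u$. There are at
most $\ell$ of them. Merging them pair by pair with shortest words gives a reset
word at most $2\ell$ times longer than the optimum.

For the lower bounds we return to an arbitrary $k$.

\begin{lem}\label{lem:gap}
Let $\tau\ge1$. If each assignment is weakly accepted by at most $\tau$ of the
programs, then each reset word of $A$ has length at least $(k-1)L/(3\tau)$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:selected}(2) and \ref{lem:trace}, at most $\tau$ selected pipes
end at any one index. So they have $R\ge(k-1)/\tau$ distinct ends. The first end
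is at least $h$. By Lemma \ref{lem:selected}(1), distinct ends differ by more than
$h-\lambda$. Hence
\[
|w|\ge h-f+(R-1)(h-\lambda)\ge R(h-\Delta)\ge RL/3. \qedhere
\]
\end{proof}

A set of clauses that involve at most $v\ge1$ variables can be \emph{checked} by a
program of width $2^{v}$. Its first map ignores the incoming value. The values of
the relevant variables are stored as binary digits. The last map returns $0$ if
all the clauses are satisfied, and $1$ otherwise. For such a program, acceptance
and weak acceptance both mean that the assignment satisfies the clauses.

The use of probabilistically checkable proofs for reset words comes from
\cite{GS}. We need the following form of the PCP theorem \cite{BSS,DIN}. There are
constants $\epsilon>0$ and $c_0$ and a polynomial-time reduction that turns a
3-CNF formula with $m$ clauses into a 3-CNF formula $\psi$ with
$M=O(m\log^{c_0}m)$ clauses, such that:
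\begin{itemize}
\item if the input is satisfiable, so is $\psi$;
\item otherwise each assignment falsifies at least $\epsilon M$ clauses of $\psi$.
\end{itemize}
We may assume that $M$ is large and that $\psi$ has at most $3M$ variables. As
before, a decoder that is not synchronizing reveals that we are in the second
case.

\begin{proof}[Proof of Theorem \ref{thm:eth}]
Put $c_1=c_0+1$ and choose a prime $P=\Theta(\log^{c_1}M)$. Under ETH, the two
cases above cannot be distinguished in time $2^{O(M/P)}$.

Let $P^{r}\le M<P^{r+1}$ and $k=P^{r-1}$, so that $M/P^{2}<k\le M/P$. Distribute
the clauses of $\psi$ among the points of $\mathbb{F}_P^{\,r}$, at most $2M/P^{r}$
to each point. Choose $k-1$ distinct linear hyperplanes, and let $\pi^{i}$ check
the clauses placed on the $i$-th one. Each program checks at most $2M/P$ clauses.
Hence $\mu=2^{O(M/P)}$, and $A$ has $N=2^{O(M/P)}$ states.

If $\psi$ is satisfiable, $A$ has a reset word shorter than $L$ by Lemma
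\ref{lem:yes}. Otherwise, let an assignment be accepted by $\tau\ge1$ programs.
The falsified clauses occupy at least an $\epsilon/2$ fraction of the points, and
these points avoid the $\tau$ corresponding hyperplanes. For a uniformly random
point, the events of lying on these hyperplanes are pairwise independent and have
probability $1/P$. By Chebyshev's inequality, the point avoids all of them with
probability at most $P/\tau$. Thus $\tau\le2P/\epsilon$. By Lemma \ref{lem:gap},
each reset word has length $\Omega(LM/P^{3})$.

For $c=2c_1+1$ we have
\[
\frac{\log N}{(\log\log N)^{c}}=O\!\left(\frac{M}{P\log^{c}M}\right)
=o\!\left(\frac{M}{P^{3}}\right).
\]
A polynomial-time approximation with this ratio would therefore distinguish the
two cases in time $2^{O(M/P)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dag}]
A state of $A$ that is not a prefix of a pipe reaches the root after a fixed
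number of arbitrary letters, and this number is below $k$. Identify the states
with the same number. This gives a decoder $A'$ of $C$ with $O(L\Delta)$ states,
which can be built directly in time polynomial in $k$, $\mu$ and $n$.

Each reset word of $A$ resets $A'$. Conversely, a reset word of $A'$ can be
extended by at most $L$ letters so that it takes all states to the root. The
extended word resets $A$.

We use the standard bound for walks on expanders \cite{AKS,AB}. One can construct
in polynomial time a regular graph of constant degree on the $M$ clauses of $\psi$
with the following property, for a constant $\theta<1$: any set of at most
$(1-\epsilon)M$ vertices contains at most a $\theta^{\ell}$ fraction of the walks
with $\ell$ steps. Take $\ell=\lceil\log_2M\rceil$ and introduce one program for
each walk, checking the clauses that the walk visits. Then $k$, $\mu$ and the size
of $A'$ are polynomial in $M$, and $k-1\ge M$.

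If $\psi$ is satisfiable, $A'$ has a reset word shorter than $L$. Otherwise Lemma
\ref{lem:gap} applies with $\tau=\max\bigl(1,\theta^{\ell}(k-1)\bigr)$. Each reset
word of $A'$ then has length at least $(M^{\gamma}/3-1)L$, where
$\gamma=\min\bigl(1,\log_2(1/\theta)\bigr)>0$. Since $A'$ has $N=M^{O(1)}$ states,
the ratio exceeds $N^{\eta}$ for a suitable constant $\eta>0$.
\end{proof}

\end{document}
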